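# Generic Langlands quotients of metaplectic groups: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakić and Hanzer determined which Langlands quotients of a $p$-adic metaplectic group are generic. Their proof transports the standard module conjecture from odd orthogonal groups by the theta correspondence. We give a short proof that takes place in the metaplectic group and does not assume the standard module conjecture for any classical group. Its core is an inequality between two multiplicities in a cuspidal support.

## 1. The theorem

Let $F$ be a non-Archimedean local field of characteristic zero, $\psi$ a non-trivial additive character of $F$, and $\nu=|\det|$. We follow the conventions of [BH] and [Sz]. Representations of the metaplectic group $\mathrm{Mp}_{2n}$ are genuine, and "generic" means $\psi$-generic. In the normalized induction $\tau_1\times\dots\times\tau_k\rtimes\sigma$, each general linear factor is twisted by the genuine character $\gamma_\psi^{-1}$, which we omit from the notation.

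A *segment* is an irreducible essentially square-integrable representation of some $\mathrm{GL}_d(F)$. It is the generic constituent $[x,y]_\rho$ of $\rho\nu^x\times\rho\nu^{x+1}\times\dots\times\rho\nu^y$, where $\rho$ is unitary cuspidal, $x\in\mathbb R$ and $y-x\in\mathbb Z_{\ge0}$. Its *exponent* is $e([x,y]_\rho)=(x+y)/2$. A segment is *exceptional* if it equals $[\frac12,m+\frac12]_{\mathbf 1}$ for some integer $m\ge0$, where $\mathbf 1$ is the trivial character of $F^\times$. We write $S_a$ for the irreducible $a$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$.

**Theorem** (Bakić–Hanzer [BH, Theorem 1.1]). *Let $\sigma$ be an irreducible tempered generic representation of $\mathrm{Mp}_{2n}$, with $L$-parameter $\phi_\sigma$. Let $\tau_1,\dots,\tau_k$ be segments with exponents $s_1\ge\dots\ge s_k>0$. The Langlands quotient $L(\tau_1,\dots,\tau_k;\sigma)$ of $\tau_1\times\dots\times\tau_k\rtimes\sigma$ is generic if and only if the following hold.*

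- **(0)** *For $i\ne j$, both $\tau_i\times\tau_j$ and $\tau_i\times\tau_j^\vee$ are irreducible.*
- **(i)** *If $\tau_i$ is not exceptional, then $\tau_i\rtimes\sigma$ is irreducible.*
- **(ii)** *If $\tau_i$ is exceptional, then $a\ge4s_i$ for every even $a$ with $\mathbf 1\otimes S_a\subset\phi_\sigma$.*

*Under* (0), *at most one $\tau_i$ is exceptional.*

### Earlier work

Local coefficients detect whether a Langlands quotient is generic, and Atobe [At, Theorem 3.11] expressed the answer through $L$-functions. The difficulty in the theorem is the passage from genericity to irreducibility in (i). Atobe [At, Theorem 3.13] proved an irreducibility result of this kind, using the local Langlands correspondence for odd orthogonal groups.

Bakić and Hanzer quote the standard module conjecture for $\mathrm{SO}_{2n+1}$: a standard module with generic Langlands quotient is irreducible. This is a theorem of Muić [Mu]; see [HeM] for all quasi-split groups. They then transport it to $\mathrm{Mp}_{2n}$. The transport uses Kudla's filtration, Howe duality, the irreducibility of full theta lifts of tempered representations, the theta lifts of Langlands quotients, and epsilon dichotomy.

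### What is new

The statement is known and the proof is new. We replace both the standard module conjecture and its transport by Lemma 3 and Proposition 4, which together take about a page. They show that one normalized intertwining operator has no pole. The argument needs no explicit description of $\sigma$ in terms of discrete series, and it uses the formula for local coefficients only for cuspidal representations of $\mathrm{GL}_d$. It also explains the exception: $\nu^{1/2}$ is the only cuspidal obstruction, and only the exceptional segments produce it when cut as in Proposition 4.

The idea of deducing irreducibility from the holomorphy of normalized operators is due to Casselman and Shahidi [CS]. Luo [Lu] carried it out for linear groups of classical type, using the classification of generic discrete series and a case-by-case comparison of several factorizations. Lemmas 1 and 2 are standard techniques in the style of [MW] and [CS]. The counting argument in Lemma 3 is what lets us avoid the classification and the case analysis.

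## 2. Standard facts

From now on, $\tau,\tau',\tau_i$ denote segments, and $\sigma,\sigma_0$ denote irreducible tempered generic representations of metaplectic groups, possibly of rank zero. We write $\pi\le X$ if $\pi$ is a subquotient of $X$. "Holomorphic" means holomorphic at $s=0$, and a *unit* is a holomorphic function that does not vanish at $0$.

**(F1) Whittaker functionals** ([Sz, Chapters 5–6], [Ba]). Taking the space of Whittaker functionals is an exact functor. The dimension of this space is at most one for an irreducible representation, and it is preserved by parabolic induction. Thus a module induced from irreducible generic data has exactly one generic constituent.

We also use that the constituents of $\tau_1\times\dots\times\tau_r\rtimes\sigma$ do not change when the $\tau_i$ are permuted or replaced by their contragredients ([BZ], [HaM]).

**(F2) Two segments** ([Ze, §9], [JSh]). Two segments are *linked* if neither cuspidal support contains the other and their union is the support of a segment. The product $\tau\times\tau'$ is reducible exactly when $\tau,\tau'$ are linked. If $e(\tau)\ge e(\tau')$, every non-zero subrepresentation of $\tau\times\tau'$ is generic.

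**(F3) Intertwining operators** ([Wa, Chapters IV–V]; for covers, [Li, §2.4], [BJ], [Sz, Chapter 4]). A *pair* $p$ is either $(\tau,\tau')$ or $(\tau,\sigma)$. It has a standard intertwining operator, meromorphic in $s$:
$$M_p(s):\tau\nu^s\times\tau'\to\tau'\times\tau\nu^s,\qquad\text{or}\qquad M_p(s):\tau\nu^s\rtimes\sigma\to\tau^\vee\nu^{-s}\rtimes\sigma .$$
Standard operators are functorial in the inducing representation, and factor along reduced decompositions of Weyl group elements. Put $e(p)=e(\tau)-e(\tau')$ in the first case and $e(p)=e(\tau)$ in the second.

- **(a)** If $e(p)>0$, then $M_p$ is holomorphic. The image of $M_p(0)$ is the Langlands quotient, and its kernel is the unique maximal proper subrepresentation. The same holds for the long intertwining operator of any standard module.
- **(b)** If $p=(\tau,\sigma)$ and $e(\tau)=0$, then $M_p(s)^*M_p(s)$ is a scalar for small imaginary $s\ne0$. Here we use the compact picture, in which the inner products do not depend on $s$.
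- **(c)** If $p=(\tau,\sigma)$ with $\tau,\sigma$ cuspidal and $e(\tau)\ne0$, then $M_p$ is holomorphic.

The reason for (c) is that the Jacquet module has only the two constituents $\tau\nu^s\otimes\sigma$ and $\tau^\vee\nu^{-s}\otimes\sigma$. Their central characters differ near $s=0$. So the projection onto the second, which gives $M_p$ by Frobenius reciprocity, is holomorphic.

**(F4) Local coefficients** ([Sh1, §3], [Sz, Chapter 6], [Ba]). Jacquet integrals give Whittaker functionals $\lambda_s$ and $\lambda'_s$ on the source and target of $M_p(s)$. They are entire in $s$ and non-zero for every $s$. The local coefficient $C_p(s)$ is the meromorphic function for which
$$N_p(s):=C_p(s)M_p(s)\quad\text{satisfies}\quad\lambda'_s\circ N_p(s)=\lambda_s. \tag{1}$$
Let $c(p)$ be the order of the pole of $C_p$ at $0$, counted negatively for a zero. Since $\lambda'_s\circ M_p(s)=C_p(s)^{-1}\lambda_s$, we have:
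$$\text{if }M_p\text{ is holomorphic, then }c(p)\ge0,\text{ with equality iff }M_p(0)\text{ has generic image.}\tag{2}$$

**(F5) Two formulas.** Let $\rho,\rho'$ be unitary cuspidal, and identify them with their parameters. Up to nowhere vanishing entire functions,
$$C_{(\rho,\rho')}(s)=\gamma(s,\rho\otimes\rho'^\vee),\qquad C_{(\rho,\sigma)}(s)=\frac{\gamma(2s,\rho,\mathrm{Sym}^2)}{\gamma(s+\frac12,\rho)}\,\gamma(s,\rho\otimes\phi_\sigma).$$
The first formula is from [Sh2]. The second is Szpruch's formula [Sz, (6.8) and Theorem 9.3], combined with the fact that $\phi_\sigma$ has the same $\gamma$-factors as $\sigma$ ([GS, Corollary 9.3 and §11], [JSo], [Ar]). The proof in [BH] starts from the same formula, for arbitrary generic representations in place of $\rho$. The theta correspondence, which defines $\phi_\sigma$, enters our proof only through this formula.

As $\sigma$ is tempered, $\phi_\sigma$ is a sum of terms $\rho'\otimes S_a$ with $\rho'$ unitary cuspidal. The real zeros and poles of the factors above are simple, and the following table lists all of them ([JPSS, §8], [Sh3, §7]).

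| Factor | Has real zeros and poles | Zero | Pole |
|---|---|---|---|
| $\gamma(s,\rho\otimes\rho'\otimes S_a)$ | iff $\rho'\cong\rho^\vee$ | $\frac{1-a}2$ | $\frac{1+a}2$ |
| $\gamma(2s,\rho,\mathrm{Sym}^2)$ | for some $\rho$, including $\mathbf 1$ | $0$ | $\frac12$ |
| $\gamma(s+\frac12,\rho)^{-1}$ | iff $\rho=\mathbf 1$ | $\frac12$ | $-\frac12$ |

Twisting by a power of $\nu$ shifts $s$. For cuspidal representations $\xi,\eta$ of general linear groups, not necessarily unitary, we therefore obtain:
$$c(\eta,\xi)=1\ \text{ if }\eta\cong\xi\nu,\qquad c(\eta,\xi)=-1\ \text{ if }\eta\cong\xi,\qquad c(\eta,\xi)=0\ \text{ otherwise};\tag{3}$$
$$c(\xi,\sigma)\le0\quad\text{unless }\ 2e(\xi)\in\mathbb Z_{>0}\ \text{ or }\ \xi=\nu^{-1/2};\tag{4}$$
$$c(\nu^{1/2},\sigma)=0,\qquad c(\nu^{j+1/2},\sigma)=\operatorname{mult}(\mathbf 1\otimes S_{2j},\phi_\sigma)\quad(j=1,2,\dots).\tag{5}$$
These three statements are all that we use from (F5).

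## 3. Regular pairs

Call a pair $p$ *regular* if $N_p$ is holomorphic.

**Lemma 1.** *Attach a list of pairs to $p=(\tau,\sigma)$ in either of the following ways.*

- **(a)** *If $\tau\le\tau_1\times\dots\times\tau_r$, take all $(\tau_i,\sigma)$, and all $(\tau_i,\tau_j^\vee)$ with $i<j$.*
- **(b)** *If $\sigma\le\tau_1\times\dots\times\tau_r\rtimes\sigma_0$, take $(\tau,\sigma_0)$, all $(\tau,\tau_i)$, and all $(\tau_i,\tau^\vee)$.*

*Then $c(p)$ is the sum of the $c(q)$ over the pairs $q$ in the list. If all these pairs are regular, so is $p$.*

*Proof.* Let $V$ be obtained from $\tau\otimes\sigma$ by replacing $\tau$ in case (a), or $\sigma$ in case (b), by the full induced module. By (F1) we can define $M_V$, $C_V$ and $N_V$ as before.

The operator $M_V(s)$ is a composite of operators induced from twists of $M_q(s)$ or $M_q(2s)$, one for each $q$ in the list. In case (a), turn $\tau_r$ into $\tau_r^\vee$, move it to the left past $\tau_{r-1},\dots,\tau_1$, and continue with $\tau_{r-1}$. In case (b), move $\tau$ to the right past all the $\tau_i$, turn it into $\tau^\vee$, and move it back. By the multiplicativity of local coefficients ([Sh1, Proposition 3.2.1], [Sz, §7.1]), $C_V$ and $N_V$ factor in the same way, up to a unit.

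Now write $\tau\otimes\sigma=V''/V'$ with $V'\subset V''\subset V$. Neither $V'$ nor $V/V''$ is generic. So the Whittaker functionals on the source and target of $M_V(s)$ vanish on the parts induced from $V'$, but not on those induced from $V''$. They descend to the source and target of $M_p(s)$, where by uniqueness they equal $\lambda_s$ and $\lambda'_s$ up to units. By functoriality, $M_V$ descends to $M_p$. Hence, up to a unit, $C_V=C_p$ and $N_V$ descends to $N_p$. ∎

**Lemma 2.** *The pair $p$ is regular in each of these cases:*

- **(a)** *$M_p$ is holomorphic and $c(p)\le0$;*
- **(b)** *$p=(\tau,\tau')$, and either $e(\tau)\le e(\tau')$ or $\tau,\tau'$ are not linked;*
- **(c)** *$p=(\tau,\sigma)$ and $e(\tau)=0$.*

*Proof.* Case (a) is clear. In the other cases, suppose that $N_p$ has a pole of order $r>0$. Then $A=\lim_{s\to0}s^rN_p(s)$ is a non-zero intertwining operator, and $\lambda'_0\circ A=0$ by (1). So the image of $A$ is non-zero and not generic.

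In case (b), this contradicts (F2) for the target $\tau'\times\tau$.

In case (c), let $s\to0$ along the imaginary axis. By (F3)(b), $\|Af\|=\kappa\|f\|$ for a constant $\kappa$ and all $f$. As $A\ne0$, it is injective. Its source is generic, hence so is its image, a contradiction. ∎

## 4. The key step

**Lemma 3.** *Let $\xi$ be cuspidal, with $e(\xi)>0$ and $\xi\ne\nu^{1/2}$. Then $(\xi^\vee,\sigma)$ is regular.*

*Proof.* By (F1) we may write the cuspidal support of $\sigma$ as
$$\sigma\le\eta_1\times\dots\times\eta_r\rtimes\sigma_0,\qquad e(\eta_i)\ge0,$$
with $\sigma_0$ cuspidal and generic. Since the centre is finite, $\sigma_0$ is tempered. The operator $M_{(\xi^\vee,\sigma_0)}$ is holomorphic by (F3)(c). So (2) and (4) give $c(\xi^\vee,\sigma_0)=0$, and $(\xi^\vee,\sigma_0)$ is regular.

Let $n(\eta)$ be the number of indices $i$ with $\eta_i\cong\eta$. Since $e(\xi^\vee)<e(\eta_i)$, we have $c(\xi^\vee,\eta_i)=0$ by (3). Hence (4), Lemma 1(b) and (3) give
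$$0\ \ge\ c(\xi^\vee,\sigma)=\sum_i c(\eta_i,\xi)=n(\xi\nu)-n(\xi).$$

We can therefore match the copies of $\xi\nu$ among the $\eta_i$ with distinct copies of $\xi$. Replace each matched couple by the segment with support $\{\xi,\xi\nu\}$, and keep the other $\eta_i$. Call the resulting segments $\tau_1,\dots,\tau_t$. By the uniqueness of the generic constituent,
$$\sigma\le\tau_1\times\dots\times\tau_t\rtimes\sigma_0 .$$

Each $(\xi^\vee,\tau_i)$ is regular by Lemma 2(b), since $e(\xi^\vee)<0\le e(\tau_i)$. Each $(\tau_i,\xi)$ is also regular by Lemma 2(b). Indeed, $\tau_i$ either contains $\xi$ in its support or is a cuspidal representation other than $\xi\nu$. So it can be linked to $\xi$ only if it is $\xi\nu^{-1}$, whose exponent is smaller than that of $\xi$. Lemma 1(b) now shows that $(\xi^\vee,\sigma)$ is regular. ∎

**Proposition 4.** *If $e(\tau)>0$ and $\tau$ is not exceptional, then $(\tau^\vee,\sigma)$ is regular.*

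*Proof.* Write $\tau=[x,y]_\rho$, so that $y>-x$. Cut $\tau$ into the following pieces $\tau_1,\dots,\tau_r$:
$$\begin{cases}[x,-x]_\rho,\ \rho\nu^{1-x},\ \dots,\ \rho\nu^{y}&\text{if }2x\in\mathbb Z_{\le0},\\ \rho\nu^{x},\ \rho\nu^{x+1},\ \dots,\ \rho\nu^{y}&\text{otherwise.}\end{cases}$$
No piece equals $\nu^{1/2}$, because $\tau$ is not exceptional. We have $\tau^\vee\le\tau_1^\vee\times\dots\times\tau_r^\vee$. By Lemma 1(a), it suffices to show that all the pairs $(\tau_i^\vee,\tau_j)$ and $(\tau_i^\vee,\sigma)$ are regular.

For $(\tau_i^\vee,\tau_j)$, use Lemma 2(b). If $2x\in\mathbb Z$, then $e(\tau_i^\vee)\le0\le e(\tau_j)$. If $2x\notin\mathbb Z$, then $\tau_i^\vee$ and $\tau_j$ are cuspidal and their exponents do not differ by an integer, so they are not linked.

For $(\tau_i^\vee,\sigma)$, use Lemma 3 if $e(\tau_i)>0$, and Lemma 2(c) if $e(\tau_i)=0$. If $e(\tau_i)<0$, then $\tau_i$ is cuspidal and $2e(\tau_i)\notin\mathbb Z$. In this case Lemma 2(a) applies, by (F3)(a) and (4). ∎

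## 5. Proof of the theorem

**One non-exceptional segment.** Let $e(\tau)>0$, with $\tau$ not exceptional, and put $L=L(\tau;\sigma)$. If $\tau\rtimes\sigma$ is irreducible, then $L$ is generic by (F1).

Conversely, suppose that $L$ is generic. Then the unique maximal proper subrepresentation $K$ of $\tau\rtimes\sigma$ is not generic. By (F3)(a), $L$ is a subrepresentation of $\tau^\vee\rtimes\sigma$, and by (F1) the Whittaker functional of $\tau^\vee\rtimes\sigma$ is non-zero on $L$. Proposition 4 provides an operator
$$N=N_{(\tau^\vee,\sigma)}(0):\ \tau^\vee\rtimes\sigma\longrightarrow\tau\rtimes\sigma .$$
By (1), $N(L)$ is generic, so it is not contained in $K$. Thus $\tau\rtimes\sigma=N(L)\cong L$ is irreducible. This proves that $L$ is generic exactly when (i) holds.

**One exceptional segment.** Let $\tau=[\frac12,m+\frac12]_{\mathbf 1}$, so that $4e(\tau)=2m+2$. Apply Lemma 1(a) to $\tau\le\nu^{1/2}\times\dots\times\nu^{m+1/2}$. For $0\le i<j\le m$, we have $c(\nu^{i+1/2},\nu^{-j-1/2})=0$ by (3), since the exponents differ by at least $2$. So (5) gives
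$$c(\tau,\sigma)=\sum_{j=1}^m\operatorname{mult}(\mathbf 1\otimes S_{2j},\phi_\sigma).$$
By (F3)(a) and (2), $L(\tau;\sigma)$ is generic exactly when this sum vanishes. This means that every even $a$ with $\mathbf 1\otimes S_a\subset\phi_\sigma$ satisfies $a\ge2m+2$, which is (ii).

**The general case.** The representation $L(\tau_1,\dots,\tau_k;\sigma)$ is the image of the long intertwining operator. That operator is a composite of operators induced from the $M_p(0)$, where $p$ runs through:

- the pairs $(\tau_i,\tau_j)$ with $s_i>s_j$;
- one of $(\tau_i,\tau_j^\vee)$ and $(\tau_j,\tau_i^\vee)$, for each $i<j$;
- the pairs $(\tau_i,\sigma)$.

All these pairs have $e(p)>0$, and every module in the composite has a one-dimensional space of Whittaker functionals. The composite is non-zero on these lines if and only if every factor is. By (F1), $L(\tau_1,\dots,\tau_k;\sigma)$ is therefore generic if and only if every $M_p(0)$ has generic image.

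For a pair $(\tau,\tau')$ of the first two kinds, this says that the kernel of $M_p(0)$ is not generic. By (F2), this holds exactly when the kernel is zero, that is, when $\tau\times\tau'$ is irreducible. Linkedness is symmetric and is preserved by taking contragredients, and segments of equal exponent are never linked. So the first two kinds of pairs give exactly condition (0). The pairs $(\tau_i,\sigma)$ give (i) and (ii), by the two cases already treated.

Finally, if $\tau_i$ and $\tau_j$ are both exceptional and $i\ne j$, then $\tau_i$ begins at $\nu^{1/2}$ and $\tau_j^\vee$ ends at $\nu^{-1/2}$. They are linked, so (0) fails. ∎

**Remark.** For split $\mathrm{SO}_{2n+1}$, the second formula in (F5) has no denominator, so the exception $\nu^{-1/2}$ disappears from (4). Proposition 4 then holds for every segment of positive exponent. If a Langlands quotient is generic, the argument above makes every factor of the long intertwining operator injective. Thus the same argument also proves the standard module conjecture for $\mathrm{SO}_{2n+1}$, which the proof in [BH] takes as an input.
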